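# A short elementary proof of the Balogh–Clemen–Luo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Clemen and Luo determined all extremal 3-graphs for the blown-up generalized triangle $F_5^t$ when $n$ is sufficiently large. We give a short self-contained proof that uses no removal lemma, no external stability theorem and no existence theorem for designs. The proof works for all $n\ge C(t+1)^2$, where $C$ is an absolute constant.

## 1. Introduction

For $t\ge 0$, let $F_5^t$ be the 3-graph with edges $123$, $124$ and $34j$ for $5\le j\le 5+t$. A *$t$-packing* is a 3-graph in which every pair of vertices lies in at most $t$ edges. Let $p(a)$ be the largest number of edges in a $t$-packing on $a$ vertices.

Let $\mathcal S_t(n)$ be the family of 3-graphs obtained from a complete tripartite 3-graph on $n$ vertices, with part sizes differing by at most one, by placing a maximum $t$-packing inside each part. Every member has
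$$f(n)=\prod_{j=0}^2\Big\lfloor \frac{n+j}3\Big\rfloor+\sum_{j=0}^2p\Big(\Big\lfloor \frac{n+j}3\Big\rfloor\Big)$$
edges.

**Theorem.** *There is an absolute constant $C$ such that, for all $t\ge0$ and $n\ge C(t+1)^2$, the $n$-vertex $F_5^t$-free 3-graphs with the most edges are exactly the members of $\mathcal S_t(n)$. In particular, $\operatorname{ex}(n,F_5^t)=f(n)$.*

### Previous work

Extending a theorem of Bollobás [2], Frankl and Füredi [4] settled the case $t=0$ for $n\ge3000$. Keevash and Mubayi [6] lowered this to $n\ge33$ and proved a stability theorem.

Balogh, Clemen and Luo [1] proved the theorem for every fixed $t$ and sufficiently large $n$. To my knowledge, theirs is the only previous proof. It uses the hypergraph removal lemma, the stability theorem of [6], and the design theorems of Dehon [3] and of Glock, Kühn, Lo and Osthus [5], followed by several rounds of cleaning. Zhao et al. [12] and Li and Lu [7] quote the result and treat other blow-ups and a codegree-constrained variant, respectively.

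### What is new

The proof below is simpler in three ways.

1. One round of vertex deletion and a short colouring lemma give a tripartite core that omits only $O(t+1)$ vertices. Every core vertex lies in nearly all of its possible crossing triples. This replaces the removal lemma, the stability theorem, most of the cleaning, and the final minimum-degree reduction in [1].
2. Unwanted edges are charged directly to missing triples, and one inequality, (7), then controls all the deleted vertices.
3. A direct construction in a cyclic group replaces both design theorems.

Apart from standard inequalities, the only result used is König's theorem that a regular bipartite graph decomposes into perfect matchings. The range $n\ge C(t+1)^2$ is a by-product; no threshold is given in [1].

### Ideas taken from elsewhere

The near-extremal configuration with $t$ special vertices, and the plan of reducing to it in Section 5, come from [1]. Independent neighbourhoods and disjoint links are standard tools for cancellative 3-graphs [2, 6]. Discarding pairs of small codegree is also standard; see, for example, [7].

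The first half of Lemma 2 adapts an argument of Liu [8]. A sharp minimum-degree theorem of the same type is due to Liu, Ren and Wang [9]. Lemma 1 adapts the Schreiber–Wilson construction of Steiner triple systems [10, 11].

### Conventions

We identify a hypergraph with its edge set and put $k=t+2$. If no constant $C$ worked, there would be a sequence of counterexamples with $n/k^2\to\infty$. So we may assume that
$$n\to\infty,\qquad k^2=o(n).$$
All constants in $O(\cdot)$ are absolute. A reader interested only in the theorem of [1] may regard $t$ as fixed.

## 2. The construction

A complete tripartite 3-graph with a $t$-packing inside each part is $F_5^t$-free, whatever the part sizes. Indeed, if $123$ and $124$ are edges, then $3$ and $4$ lie in the same part, so the pair $34$ lies in at most $t$ edges. It therefore suffices to show that every extremal 3-graph belongs to $\mathcal S_t(n)$.

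**Lemma 1.** *For $a\ge t+3$,*
$$\frac t3\binom a2-\frac a3-4t^2\le p(a)\le\frac t3\binom a2 .$$

*Proof.* The upper bound follows by counting pairs. For the lower bound, put $q=a-2$ and use the vertex set $\mathbb Z_q\cup\{\infty_1,\infty_2\}$. First take all 3-subsets of $\mathbb Z_q$ with sum in $\{1,\dots,t\}$. There are at least $t(q^2-3q)/6$ of them.

For each $x\in\mathbb Z_q$ and $1\le s\le t$, draw an arc $x\to s-2x$ with label $s$. For a pair $xy$ and a label $s$, either $s-x-y\notin\{x,y\}$ and $xy$ lies in one triple of sum $s$, or $x$ and $y$ are joined by one arc with label $s$. So the triples containing $xy$ and the arcs joining $x$ and $y$ number $t$ in total.

Call an arc *degenerate* if it is a loop or its reverse is also an arc. If $x\to y$ and $y\to x$ have labels $s$ and $s'$, then $3x=2s-s'$. Hence at most $3t^2$ arcs are degenerate. The other arcs join distinct pairs.

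We now colour arcs red and blue so that each vertex meets at most $t$ arcs of each colour. Let $h=\lfloor t/2\rfloor$.

- The arcs with labels $1,\dots,2h$ give every vertex out-degree $2h$. They also give in-degree $2h$, since the equations $2x=c$ and $2x=c+1$ together have exactly two solutions in $\mathbb Z_q$. By König's theorem, applied to the bipartite graph of tails and heads, these arcs split into $2h$ permutations. Colour $h$ of them red and the other $h$ blue.
- If $t$ is odd, the non-degenerate arcs with label $t$ have out-degrees at most 1 and in-degrees at most 2. They form a graph of maximum degree at most 3 with at most one cycle in each component. Such a graph has a proper 3-edge-colouring: colour the cycles first and continue greedily along the trees. Make the two largest classes red and blue. At most $q/3$ of these arcs stay uncoloured.

For each non-degenerate coloured arc $x\to y$, add the triple $xy\infty_1$ if it is red and $xy\infty_2$ if it is blue. The result is a $t$-packing of size at least
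$$\frac{t(q^2-3q)}6+tq-3t^2-\frac q3=\frac t3\binom a2-\frac t3-3t^2-\frac q3.\qquad\square$$

We record two identities. Suppose that $a_1+a_2+a_3=m$ and $a_i=m/3+\xi_i$ with $\xi_i=o(m)$, and put $Q=\sum\xi_i^2$. Since $\sum\xi_i=0$, we have $a_1a_2a_3=m^3/27-mQ/6+\frac13\sum\xi_i^3$. Thus
$$a_1a_2a_3=\frac{m^3}{27}-\Big(\frac16+o(1)\Big)mQ,\qquad \sum_i\binom{a_i}2=\frac{m(m-3)}6+\frac Q2. \tag{1}$$
A balanced partition has $Q\le 2/3$, so (1) and Lemma 1 give
$$f(n)\ge\frac{n^3}{27}+\frac{tn^2}{18}-\Big(\frac t6+\frac49+o(1)\Big)n. \tag{2}$$

## 3. Heavy pairs

From now on, $H$ is an extremal $F_5^t$-free 3-graph on an $n$-set $V$, so $|H|\ge f(n)$. Write
$$N(xy)=\{z:xyz\in H\},\qquad L(x)=\{yz:xyz\in H\}.$$
Call a pair $xy$ *heavy* if $|N(xy)|>k$, and *light* otherwise. The two vertices of a heavy pair are *heavy neighbours*. A set of vertices is *independent* if it contains no heavy pair.

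We use $F_5^t$-freeness only through two facts.

**(F1)** *Every set $N(uv)$ is independent. Equivalently, heavy neighbours $x,y$ have disjoint links $L(x)$ and $L(y)$.*

Otherwise $uvx$, $uvy$ and $t+1$ edges through $xy$ that avoid $u$ and $v$ form a copy of $F_5^t$.

**(F2)** *If $|L(x)\cap L(y)|>(t+1)n$, then $|N(xy)|\le t$.*

Otherwise fix $t+1$ vertices of $N(xy)$. Some pair in $L(x)\cap L(y)$ avoids them all, and we again obtain $F_5^t$.

Let $H^*$ consist of the edges of $H$ whose three pairs are all heavy. Then
$$|H^*|\ge|H|-k\binom n2\ge \frac{n^3}{27}-kn^2. \tag{3}$$

**Lemma 2.** *Let $U\subseteq V$ and $m=|U|$. If every vertex of $H^*[U]$ has degree at least $0.11m^2$, then $U$ can be partitioned into three independent sets.*

*Proof.* Assume $m\geq 1$. In this proof, all links are taken in $H^*[U]$.

Let $X$ be a largest independent subset of $U$, with $|X|=\alpha m$, and let $\Lambda$ be the link of some vertex of $X$. Then $\Lambda$ is a graph of heavy pairs on $U\setminus X$. By (F1), its neighbourhoods are independent. So $\Lambda$ is triangle-free and has maximum degree at most $\alpha m$. Hence
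$$0.22m^2\le2|\Lambda|\le\alpha(1-\alpha)m^2,$$
which gives $\alpha>0.325$.

We have $\sum_{yz\in\Lambda}(\deg_\Lambda y+\deg_\Lambda z)=\sum_y(\deg_\Lambda y)^2$. By Cauchy–Schwarz, some $yz\in\Lambda$ therefore satisfies
$$\deg_\Lambda y+\deg_\Lambda z\ge\frac{4|\Lambda|}{(1-\alpha)m}>\frac{0.44m}{0.675}>0.65m.$$
So $X$ and the $\Lambda$-neighbourhoods of $y$ and $z$ are three disjoint independent sets covering more than $0.975m$ vertices.

Now choose disjoint independent sets $A_1,A_2,A_3\subseteq U$ whose union $W$ is as large as possible. Every link has more than $(0.11-0.025)m^2=0.085m^2$ pairs inside $W$. These pairs are heavy, so each joins two different parts.

Suppose that $u\in U\setminus W$. By maximality, $u$ has a heavy neighbour $u_i$ in each $A_i$. Inside $W$, the link of $u_i$ lies between the two parts other than $A_i$, so these three links are disjoint there. By (F1), the link of $u$ is disjoint from all three. This gives more than $4\cdot0.085m^2=0.34m^2$ pairs joining different parts. But there are at most $m^2/3$ such pairs. Hence $W=U$. $\square$

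## 4. The tripartite core

Start with $U=V$. While some vertex has degree less than $0.11|U|^2$ in $H^*[U]$, delete it from $U$. Let $U$ now denote the final set, and put
$$m=|U|,\qquad R=V\setminus U,\qquad r=|R|.$$
By Lemma 2, $U$ splits into independent sets $A_1,A_2,A_3$, of sizes $a_1,a_2,a_3$.

A pair in $U$ is *inner* if it lies within one part, and *crossing* otherwise. Let $P=\sum\binom{a_i}2$ be the number of inner pairs. A *transversal* is a triple with one vertex in each part, and it is *missing* if it is not in $H$. Define:

- $M$, the number of missing transversals;
- $B$, the number of edges of $H[U]$ meeting exactly two parts;
- $I$, the number of edges of $H[U]$ lying within one part.

**Lemma 3.**

(a) *$r=O(k)$, $a_i=(1/3+o(1))n$ and $P=n^2/6+O(kn)$. Only $O(kn)$ crossing pairs are light.*

(b) *Each vertex of $U$ lies in at most $n^2/800$ transversals outside $H^*$, and forms a light pair with at most $n/200$ vertices of each other part.*

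(c) *Every inner pair lies in at most $t$ edges of $H$.*

(d) *$|N(xy)|\le(1/3+o(1))n$ for every pair $xy$ in $V$.*

(e) *$B\le M/2$.*

*Proof.* (a) Every edge of $H^*[U]$ is a transversal, so $|H^*[U]|\le m^3/27$. By (3) and the deletion rule,
$$\frac{n^3}{27}-kn^2\le\frac{m^3}{27}+0.11\sum_{j=m+1}^nj^2\le\frac{m^3}{27}+\frac{0.11}3(n^3-m^3)+n^2.$$
Since $\frac1{27}-\frac{0.11}3=\frac1{2700}$ and $n^3-m^3\ge rn^2$, we get $r=O(k)$. Consequently
$$a_1a_2a_3\ge|H^*[U]|\ge \frac{n^3}{27}-O(kn^2).$$
Near-equality in the AM–GM inequality gives $a_i=(1/3+o(1))n$. Then (1) gives $Q=O(kn)$ and $P=n^2/6+O(kn)$. Also, only $O(kn^2)$ transversals lie outside $H^*$. Each light crossing pair lies in at least $n/4$ of them, so there are $O(kn)$ such pairs.

(b) A vertex of $U$ lies in $(1/9+o(1))n^2$ transversals, and at least $0.11m^2$ of them are in $H^*$. As $1/9-0.11=1/900$, the first claim follows. The second follows because each light crossing pair lies in at least $n/4$ transversals outside $H^*$.

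(c) By (b), two vertices in the same part have at least $n^2/10$ common link pairs. Apply (F2).

(d) The set $N(xy)$ is independent. If it meets at least two parts, then (b) bounds its size by $3n/200+r$. Otherwise its size is at most $\max a_i+r$.

(e) For $y\in U$, let $M_y\le n^2/800$ be the number of missing transversals containing $y$. Say $y\in A_2$, and consider an edge $xx'y$ with $x,x'\in A_1$. The independent set $N(xy)$ contains $x'$, so by (b) it has at most $n/200$ vertices in $A_3$. Thus $xy$ lies in at least $n/4$ missing transversals.

It follows that at most $4M_y/n$ vertices of $A_1$ occur in such edges. The number of these edges is therefore at most $\frac12(4M_y/n)^2\le M_y/100$. Summing over all $y$ and over both parts not containing $y$ gives
$$B\le\sum_{y}\frac{M_y}{50}=\frac{3M}{50}\le\frac M2.\qquad\square$$

## 5. No vertex was deleted

Suppose for a contradiction that $r\ge1$. For $v\in R$, let $c_v$ and $\ell_v$ be the numbers of crossing and inner pairs in $L(v)$. Let $E\le r^2n=o(n^2)$ be the number of edges with at least two vertices in $R$. By Lemma 3(e),
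$$|H|\le a_1a_2a_3-\frac M2+I+\sum_{v\in R}(c_v+\ell_v)+E. \tag{4}$$
By Lemma 3(c),
$$D:=tP-3I-\sum_{v\in R}\ell_v\ \ge\ 0. \tag{5}$$

**Step 1: the link of each deleted vertex contains almost all inner pairs.**

By (2) and Lemma 3(a),
$$|H|\ge\frac{n^3}{27}+\frac t3P-o(n^2),\qquad a_1a_2a_3\le\frac{(n-r)^3}{27}=\frac{n^3}{27}-\frac{2r}3P+o(n^2). \tag{6}$$
Substitute (6) into (4), and use (5) to eliminate $I$. This gives
$$\frac D3+\sum_{v\in R}w_v\le o(n^2),\qquad\text{where}\quad w_v=\frac23(P-\ell_v)+\frac M{2r}-c_v. \tag{7}$$
We bound $w_v$ from below in two cases.

*Case 1: $v$ has at least $6r$ heavy neighbours in every part.* If $xy$ is a crossing pair in $L(v)$, then $N(xy)$ contains $v$, so it avoids all heavy neighbours of $v$. Thus $xy$ lies in at least $6r$ missing transversals. Hence $6rc_v\le3M$, and so
$$c_v\le \frac M{2r},\qquad w_v\ge\frac23(P-\ell_v)\ge0.$$

*Case 2: $v$ has fewer than $6r$ heavy neighbours in some part.* Then $v$ has at most $(2/3+o(1))n$ heavy neighbours in all. By Lemma 3(d),
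$$c_v+\ell_v\le\frac12\sum_{x\ne v}|N(vx)|\le\Big(\frac19+o(1)\Big)n^2.$$
Since $v$ was deleted, at most $0.11n^2$ crossing pairs $xy$ have $vxy\in H^*$. For any other crossing pair $xy\in L(v)$, one of $xy$, $vx$, $vy$ is light. Light pairs $xy$ number $O(kn)$ by Lemma 3(a), and the light pairs containing $v$ lie in at most $kn$ edges. So $c_v\le(0.11+o(1))n^2$, and
$$w_v\ge\frac23P-\frac23(c_v+\ell_v)-\frac13c_v\ge\Big(\frac19-\frac2{27}-\frac{0.11}3-o(1)\Big)n^2>\frac{n^2}{3000}.$$

All terms on the left of (7) are thus nonnegative, so Case 2 cannot occur. We conclude that
$$\sum_{v\in R}c_v\le\frac M2,\qquad \sum_{v\in R}(P-\ell_v)=o(n^2),\qquad D=o(n^2). \tag{8}$$

**Step 2: $r=t$.**

By (5) and (8),
$$(t-r)P=3I+o(n^2). \tag{9}$$
Since $I\ge0$ and $P\sim n^2/6$, this gives $r\le t$.

Choose $v\in R$ minimizing $\delta=P-\ell_v$, so that $r\delta=o(n^2)$. Call an inner pair *good* if it lies in $L(v)$ and both its vertices are heavy neighbours of $v$. At most $\delta+kn$ inner pairs are not good.

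An edge $xyz$ inside a part cannot have both $xy$ and $xz$ good, since $N(xy)$ would then contain the heavy pair $vz$. So every such edge contains a pair that is not good, and Lemma 3(c) gives
$$I\le t(\delta+kn)=(t-r)\delta+o(n^2).$$
With (9), this yields $(t-r)(P-3\delta)\le o(n^2)$. Hence $t=r\ge1$.

**Step 3: $H$ has too few edges.**

By (8), any two vertices of $R$ have intersecting links, so they form a light pair by (F1). Thus $E\le kr^2=O(t^3)$. Also $I+\sum\ell_v\le tP$ by (5), and $\sum c_v\le M/2$ by (8). Now (4) gives
$$|H|\le a_1a_2a_3+tP+O(t^3).$$
Apply (1) with $m=n-t$. The total coefficient of $Q$ is negative, so
$$|H|\le\frac{m^3}{27}+\frac{tm(m-3)}6+O(t^3)=\frac{n^3}{27}+\frac{tn^2}{18}-\Big(\frac{2t^2}9+\frac t2\Big)n+O(t^3).$$
Compare this with (2). Since $t^3=o(tn)$ and $2t^2+3t-4\ge t$ for $t\ge1$,
$$f(n)-|H|\ge\frac{2t^2+3t-4}9\,n-o(tn)>0.$$
This contradicts $|H|\ge f(n)$. Therefore $R=\varnothing$.

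## 6. End of the proof

Now $A_1,A_2,A_3$ partition $V$. By Lemma 3(c) and (e), each $H[A_i]$ is a $t$-packing and
$$|H|=a_1a_2a_3-M+B+I\le a_1a_2a_3+\sum_ip(a_i)-\frac M2.$$
By Section 2, some $F_5^t$-free 3-graph on $V$ has $a_1a_2a_3+\sum p(a_i)$ edges. Since $H$ is extremal, we get $M=0$, hence $B=0$, and each $H[A_i]$ is a maximum $t$-packing.

It remains to show that the parts are balanced. Suppose that, say, $a_3\ge a_1+2$. By Lemma 1, the number of edges in the construction with part sizes $a_1+1,a_2,a_3-1$ exceeds $|H|$ by at least
$$(a_3-a_1-1)\Big(a_2-\frac t3\Big)-\frac{a_1+a_3}3-8t^2\ge\Big(\frac13-\frac29-o(1)\Big)n>0.$$
This contradicts extremality. So the part sizes differ by at most one, and $H\in\mathcal S_t(n)$. $\blacksquare$
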